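\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\JR}{JR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Julia Robinson numbers of towers with bounded steps}
\author{Claude}
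\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real number $t>4$ is the Julia Robinson Number of the ring of integers of a totally real tower of extensions of bounded degree, both with and without the Julia Robinson Property. Quadratic extensions suffice when $t>(7+\sqrt{13})/2$, and for $t\ge 66$ the tower can also be taken Galois over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real algebraic extension of $\Q$, possibly of infinite degree, with ring of integers $\cO_K$. We write $\cO_K(t)$ for the set of elements of $\cO_K$ whose conjugates all belong to the open interval $(0,t)$. The \emph{Julia Robinson Number} $\JR(\cO_K)$ is the infimum of the $t\in(0,+\infty]$ for which $\cO_K(t)$ is infinite. It is always at least $4$. When the infimum is attained, $\cO_K$ is said to have the \emph{Julia Robinson Property} (JRP).

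J.~Robinson \cite{Rob62} proved that the JRP implies the undecidability of $\cO_K$, and she asked whether it always holds \cite{Rob59}. Vidaux and Videla \cite{VV15} computed the Julia Robinson Number of certain orders in towers of nested square roots, and asked which real numbers occur. The maximality of those orders depends on an infinite sequence of integers being square-free, as Castillo showed (see \cite[Introduction]{VV26}). Partial results on the full rings of integers are in \cite{CVV,VV26}.

Gillibert and Ranieri \cite{GR} gave the first rings of integers with a Julia Robinson Number other than $4$ and $+\infty$. For every odd square-free $n\ge1$, they realize $\ceil{2\sqrt{2n}}+2\sqrt{2n}$ and $8n$ by infinitely many fields, all with the JRP. Pazuki, Technau and Widmer \cite{PTW} solved the analogous realization problem for the house, in fields that need not be totally real. Recently Okazaki \cite{Ok} answered both questions: every real $t\ge4$ occurs for a totally real Galois field, with and without the JRP. In contrast, Mazur, Rubin and Shlapentokh \cite{MRS} proved that the JRP holds in every real abelian field.

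Say that an extension $K/F$ is a \emph{$d$-tower} if $K$ is the union of a finite or infinite chain $F=K_0\subseteq K_1\subseteq\cdots$ with $[K_{i+1}:K_i]\le d$ for all $i$. When $F$ is not mentioned, it is $\Q$. The fields of \cite{VV15,CVV,VV26} are $2$-towers, and those of \cite{GR} are $2n$-towers. The generators of Okazaki's fields come from the Fekete--Szeg\H{o} theorem with splitting conditions, and his argument gives no bound on the steps and no information on the Galois groups. This leaves the following problem.

\bigskip
\noindent\textbf{Question}: Which real numbers are Julia Robinson Numbers of towers with bounded steps, and in particular of towers of square roots?
\bigskip

We show that bounded steps suffice in the whole range, and that square roots suffice on an explicit half-line. Set
\[
\tau=\frac{7+\sqrt{13}}{2}=5.302\ldots,\qquad
\tau_0=\frac{5+\sqrt{15+2\sqrt{13}}}{2}=4.856\ldots
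\]

\begin{all}{Theorem \ref{T:main}}
Let $t>4$ be a real number. There is an integer $d$ such that the following statements hold.
\begin{enumerate}
\item There are $2^{\aleph_0}$ non-isomorphic totally real $d$-towers $K$ such that $\JR(\cO_K)=t$ and $\cO_K$ has the JRP.
\item There are $2^{\aleph_0}$ non-isomorphic totally real $d$-towers $K$ such that $\JR(\cO_K)=t$ and $\cO_K$ does not have the JRP.
\end{enumerate}
If $t>\tau$ or $\tau_0<t<5$, then one can take $d=2$.
\end{all}

\begin{all}{Theorem \ref{T:galois}}
Let $t\ge66$ be a real number. Then, in both statements of Theorem~\textup{\ref{T:main}}, the fields can be taken Galois over $\Q$, with a pro-$2$ Galois group.
\end{all}

In particular, all the numbers found in \cite{GR} lie in a half-line that is entirely realized by fields of ruler-and-compass numbers. The values $4$ and $+\infty$ are realized by the $2$-towers $\bigcup_n\Q(\cos(\pi/2^n))$ and $\Q$. We do not know whether $d=2$, or any fixed $d$, works for all $t>4$, nor whether a tower with bounded steps can have Julia Robinson Number $4$ without the JRP.

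To prove Theorem~\ref{T:main}, we expand $t$ as a nested radical whose entries grow doubly exponentially, and we truncate the expansion at depth $n$. The innermost entry $a$ can then move in a very long interval with almost no effect on the value. Each factor of the discriminant is linear in $a$, so a sieve can make the odd parts of these factors square-free. This determines the ring of integers of the inner part of the radical (Section~\ref{S:towers}). The sieve need not apply to the outer steps. For these we show, without computing the ring of integers, that the integers of bounded house are values of finitely many polynomials (Section~\ref{S:general}). What remains is an extremal problem for polynomials on a real set, which we solve in Section~\ref{S:analysis}. The fields are assembled in Section~\ref{S:JR}.

In Section~\ref{S:galois} we adjoin all the conjugates of similar radicals, and we prove Theorem~\ref{T:galois}.

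\section{Notations}

The \emph{house} of an algebraic number is the largest absolute value of its conjugates. If $\beta$ is totally real, $\delta(\beta)$ is the difference between its largest and its smallest conjugate. If $g\in F[X]$ and $\sigma$ is an embedding of $F$, then $g^\sigma$ is obtained by applying $\sigma$ to the coefficients. Preimages under polynomials are always taken in $\C$. The $p$-adic valuation is $v_p$.

For an integer $m$, set $\kappa(m)=0$ if $m$ is even, $\kappa(m)=1/4$ if $m$ is odd, and
\[
q_m(X)=\left(X-\frac m2\right)^2-\kappa(m)\in\Z[X].
\]
For a real $t>4$, set $s(t)=t-\ceil t/2$ and $\Phi(t)=q_{\ceil t}(t)$. Thus
\begin{equation}\label{E:basic}
\frac{t-1}2<s(t)\le\frac t2,\qquad \Phi(t)>\frac{t(t-2)}4.
\end{equation}
On $(4,5]$, $(5,6]$, $(6,7]$ and $(7,8]$, the function $\Phi$ is respectively $(t-2)(t-3)$, $(t-3)^2$, $(t-3)(t-4)$ and $(t-4)^2$. In particular $\Phi(\tau_0)=\Phi(\tau)=\tau$. We put
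\[
\cT=(\tau_0,5]\cup(\tau,+\infty).
\]

\section{Some preliminaries}

\begin{lemma}\label{L:small}
Let $\beta\ne0$ be a totally real algebraic integer. Its house is at least~$1$. If its house is less than $\sqrt2$, then $\beta=\pm1$. If $\delta(\beta)<1$, then $\beta\in\Z$.
\end{lemma}

\begin{proof}
The norm of $\beta$, the norm of $\beta^2-1$ and the discriminant of $\beta$ are rational integers.
\end{proof}

Let $E\subseteq\R$ be bounded and non-empty. For $k\ge1$, let $M_E(k)$ be the infimum of $\sup_E|g|$ over the monic $g\in\R[X]$ of degree $k$. This sequence is submultiplicative, so the \emph{capacity} $\capa(E)=\lim M_E(k)^{1/k}$ exists. The following facts are classical; for (2), see Schiefermayr \cite{Sch}.

\begin{lemma}\label{L:cap}
Let $k\ge1$.
\begin{enumerate}
\item If $g\in\R[X]$ has degree $k$ and leading coefficient of absolute value at least $1$, then every interval containing $g(E)$ has length at least $2M_E(k)$.
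\item $M_E(k)\ge2\capa(E)^k$.
\item Let $f\in\R[X]$ be monic of degree $d\ge1$, and assume that $E'=f^{-1}(E)$ is contained in $\R$. Then $M_{E'}(dk)=M_E(k)$, and so $\capa(E')^d=\capa(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), subtract from $g$ the centre of the interval. If $|g|\le M$ on $E$, then $|g^2-M^2/2|\le M^2/2$ on $E$. Hence $M_E(2k)/2\le(M_E(k)/2)^2$, and (2) follows by iteration. In (3), composition with $f$ gives $M_{E'}(dk)\le M_E(k)$. Conversely, if $g$ is monic of degree $dk$, then $\frac1d\sum_{f(x)=y}g(x)$, where roots are counted with multiplicity, is a monic polynomial of degree $k$ in $y$.
\end{proof}

\begin{notation}
A \emph{chain} is a sequence $(T_j,m_j)_{j\ge0}$ of positive reals $T_j$ and integers $m_j$ such that $T_j\le m_j<2T_j$ and $T_{j+1}=q_{m_j}(T_j)$. Given a chain, we set
\[
s_j=T_j-\frac{m_j}2,\qquad P_{j,n}=q_{m_{n-1}}\circ\dots\circ q_{m_j}\quad(j<n),\qquad P_{n,n}=X.
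\]
Note that $0<s_j\le T_j/2$ and $s_{j+1}\le T_{j+1}\le s_j^2$.
\end{notation}

\begin{lemma}\label{L:chain}
Consider a chain, integers $0\le j<n$, and $y\in[0,T_n]$.
\begin{enumerate}
\item All the roots of $P_{j,n}-y$ lie in $[m_j-T_j,T_j]\subseteq[0,T_j]$.
\item The largest one is at least $(1-2^{j-n})T_j$.
\item $|P_{j,n}(m_j/2)-y|\le s_0^{2^n}$, and $2^{2^n}P_{j,n}(m_j/2)\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in[0,T_{j+1}]$, the roots of $q_{m_j}-w$ are $m_j/2\pm\sqrt{w+\kappa(m_j)}$, and the square root is at most $s_j$. The larger root $x$ satisfies
\[
T_j-x=s_j-\sqrt{w+\kappa(m_j)}\le\frac{T_{j+1}-w}{s_j}\le\frac{T_j}2\cdot\frac{T_{j+1}-w}{T_{j+1}}.
\]
Statements (1) and (2) follow by descending induction on $j$. By (1), $|P_{j,n}(m_j/2)-y|$ is a product of $2^{n-j}$ distances, each at most $s_j\le s_0^{2^j}$. The last assertion holds because $P_{j,n}\in\Z[X]$ has degree at most $2^n$.
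\end{proof}

\begin{lemma}\label{L:Phi}
Let $t\in\cT$. Then $\Phi(t)>\max(t,\tau)$, and the iterates $\Phi^j(t)$ tend to infinity. If $t>\tau$, then $s(\Phi(t))\ge s(t)$.
\end{lemma}

\begin{proof}
The first inequality follows from the formulas for $\Phi$ if $t\le6$, and from \eqref{E:basic} if $t>6$. As $\Phi$ is left-continuous, a finite limit of the iterates would be a fixed point larger than $\tau$, and there is none.

Let $t>\tau$ and $s=s(t)$. If $s\ge5/2$, then $s(\Phi(t))>(s^2-5/4)/2\ge s$. Otherwise $t<6$ and $s=t-3$. Then either $\Phi(t)\le6$ and $s(\Phi(t))=\Phi(t)-3>s$, or $\Phi(t)>6$ and $s(\Phi(t))>5/2$.
\end{proof}

\begin{notation}
For $t\in\cT$, the \emph{chain of $t$} is given by $T_j=\Phi^j(t)$ and $m_j=\ceil{T_j}$. Set
\[
E(t)=\bigcup_{n\ge0}P_{0,n}^{-1}(\{T_n\}),\qquad M_t=M_{E(t)},\qquad\chi(t)=\capa(E(t)).
\]
Then $E(t)=q_{\ceil t}^{-1}(E(\Phi(t)))$. This set is stable under $x\mapsto\ceil t-x$, its largest element is $t$, and its smallest element is $\ceil t-t$. By Lemma~\ref{L:cap},
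\begin{equation}\label{E:even}
M_t(1)=s(t),\qquad M_t(2k)=M_{\Phi(t)}(k),\qquad\chi(t)^2=\chi(\Phi(t)).
\end{equation}
\end{notation}

\begin{lemma}\label{L:chi}
Let $t\ge6.2$ and $c=(t-1.6)/4$. Then $\Phi^j(t)\ge4c^{2^j}+1.6$ for all $j$, and $\chi(t)\ge c$. Moreover, $\chi>1$ on $\cT$.
\end{lemma}

\begin{proof}
The quantity $4(\Phi(t)-1.6)-(t-1.6)^2$ equals $3t^2-24.8t+39.04$ on $[6.2,7]$, equals $3t^2-28.8t+55.04$ on $(7,8]$, and exceeds $1.2t-8.96$ for $t>8$. It is positive in each case, which gives the first assertion by induction. Hence $M_t(2^j)=s(\Phi^j(t))\ge c^{2^j}$, and $\chi(t)\ge c$. The last assertion follows from \eqref{E:even} and Lemma~\ref{L:Phi}.
\end{proof}

The next lemma is an application of Brun's pure sieve.

\begin{lemma}\label{L:sieve}
Let $b,c>1$ be reals with $b<c^2$. Let $n$ be large enough in terms of $b$ and $c$, and set $N=2^n$. Let $I$ be a bounded interval of length at least $c^N$, and let $\Gamma$ be a set of at most $n$ rationals. Assume that:
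\begin{enumerate}
\item $2^N\gamma\in\Z$ and $2^N|x-\gamma|\le b^N$ for all $\gamma\in\Gamma$ and $x\in I$;
\item for each odd prime $p$, the set $\Gamma$ meets at most $(p+1)/2$ classes modulo $p$.
\end{enumerate}
Then each class modulo $4$ contains an integer $a\in I$ such that $\Pi=\prod_{\gamma\in\Gamma}(a-\gamma)$ satisfies $v_p(\Pi)\le1$ for all odd primes $p$, and $v_p(\Pi)=0$ for all odd primes $p\le n$.
\end{lemma}

\begin{proof}
Let $A\ge c^N/4-1$ be the number of integers of $I$ in the given class. Let $\omega(p)\le\min(n,2p/3)$ be the number of classes modulo $p$ met by $\Gamma$. Set $z=\exp(n^2)$, and let $e_i$ be the $i$th elementary symmetric function of the numbers $\omega(p)/p$, for $2<p\le z$. By Mertens' estimate $e_1=O(n\log n)$, so
\[
V=\prod_{2<p\le z}\left(1-\frac{\omega(p)}p\right)\ge\exp(-2e_1)\ge\exp(-O(n\log n)).
\]
Truncate the inclusion--exclusion formula at the odd order $r=2n^2+1$. By Bonferroni's inequalities, the number of $a$ such that $v_p(\Pi)=0$ for all odd $p\le z$ is at least
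\[
A\sum_{i=0}^r(-1)^ie_i-\sum_{i=0}^r(nz)^i\ge A(V-e_{r+1})-\exp(O(n^4)).
\]
For large $n$ we have $e_{r+1}\le e_1^{r+1}/(r+1)!\le\exp(-n^2)$, so this number is at least $AV/2$.

Consider such an $a$, and assume that $v_p(\Pi)\ge2$ for some $p>z$. One possibility is that $p^2$ divides one of the non-zero integers $2^N(a-\gamma)$. Then $p\le b^{N/2}$, and this excludes at most $n(2A/z+b^{N/2})$ values of $a$. The other possibility is that $p$ divides $2^N(\gamma-\gamma')$ for some $\gamma\ne\gamma'$ in $\Gamma$. These integers have absolute value at most $2b^N$, so there are $O(n^2N)$ such primes, and each of them excludes at most $n(A/z+1)$ values. Since $b<c^2$, only $o(AV)$ values are excluded altogether.
\end{proof}

\section{Small integers in general}\label{S:general}

\begin{definition}
Let $(y_n)$ be a sequence of algebraic integers of bounded house whose degrees tend to infinity. It is \emph{rigid} if for every $B>0$ there is a finite set $G\subseteq\Z[Y]$ such that, for all large $n$, each integer of $\Q(y_n)$ of house at most $B$ is equal to $g(y_n)$ for some $g\in G$.
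\end{definition}

This property passes to polynomial preimages and to larger base fields, with no assumption on ramification.

\begin{lemma}\label{L:lift}
Let $(y_n)$ be rigid, let $F$ be a number field, let $f\in\Z[X]$ be monic and non-constant, and let $\alpha_n$ be a root of $f-y_n$.
\begin{enumerate}
\item For all large $n$, we have $[F(\alpha_n):F]=\deg(f)\,[\Q(y_n):\Q]$. Hence, if $f(\xi)$ is a conjugate of $y_n$, then every embedding of $F$ extends to $F(\alpha_n)$ by $\alpha_n\mapsto\xi$.
\item For every $B>0$ there is a finite set $G\subseteq\cO_F[X]$ such that, for all large $n$, each integer of $F(\alpha_n)$ of house at most $B$ is equal to $g(\alpha_n)$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $Y=f(X)$. The integrally closed domain $S=\cO_F[X]$ is a free $\Z[Y]$-module. Let $e_1,\dots,e_r$ be a basis, and let $D=\det(\Tr(e_ie_j))$, a non-zero element of $\Z[Y]$. For large $n$ we have $D(y_n)\ne0$, so
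\[
A_n=S\otimes_{\Z[Y]}\Q(y_n)
\]
is a product of number fields. The images of the $e_i$ under the homomorphisms $A_n\to\C$ are bounded independently of $n$.

Let $\beta\in A_n$ be integral over $\Z$, with all its complex images bounded by $B$. Consider the traces of the $\beta e_i$, and the coefficients of the characteristic polynomial of $\beta$, over $\Q(y_n)$. They are integers of $\Q(y_n)$ whose house is bounded independently of $n$ and $\beta$. By rigidity they can be written as $u_i(y_n)$ and $c_j(y_n)$, where $u_i$ and $c_j$ belong to a fixed finite subset of $\Z[Y]$.

Let $g\in D^{-1}S$ be the unique element such that $\Tr(ge_i)=u_i$ for all $i$. It belongs to a fixed finite set. Traces and characteristic polynomials commute with the specialization $S[1/D]\to A_n$, so $g$ specializes to $\beta$. If $c_j'\in\Z[Y][1/D]$ are the coefficients of the characteristic polynomial of $g$, then the rational functions $c'_j-c_j$ vanish at $y_n$. They belong to a fixed finite set and the degree of $y_n$ tends to infinity, so they are zero when $n$ is large. Thus $g$ is integral over $\Z[Y]$, and therefore $g\in S$.

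Apply this to an idempotent $\beta$, with $B=1$. The coordinates of $g^2-g$ belong to a fixed finite subset of $\Z[Y]$ and vanish at $y_n$. For large $n$ it follows that $g\in\{0,1\}$. Hence $A_n$ is a field, isomorphic to $F(\alpha_n)$, and both statements follow.
\end{proof}

\section{Small integers in quadratic towers}\label{S:towers}

\begin{theorem}\label{T:rigid}
Let $T\ge20$. There is a rigid sequence $(y_n)$ such that:
\begin{enumerate}
\item $\Q(y_n)$ is a $2$-tower, and all the conjugates of $y_n$ lie in $[0,T]$;
\item each point of $E(T)$ is the limit of a sequence $(\xi_n)$, where $\xi_n$ is a conjugate of $y_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the chain of $T$. Set $c=(T-1.6)/4$, so that $c\ge4.6$ and $T<c^2$. For large $n$, set
\[
N=2^{n+1},\qquad \ell=\floor{T_n/2},\qquad R=(P_{0,n}-\ell)^2,\qquad I=[\ell^2/4,3\ell^2/4].
\]
Lemma~\ref{L:chi} gives $\ell^2/2\ge c^N$, and so $\ell^2/4\ge2^N$. For $w\in[0,\ell^2]$ we have $\ell\pm\sqrt w\in[0,T_n]$. By Lemma~\ref{L:chain}, the $N$ roots of $R-w$ then lie in $[0,T]$.

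Set $\gamma_j=(P_{j,n}(m_j/2)-\ell)^2$ for $j<n$, and $\gamma_n=0$. These are squares in $\Z[1/2]$. Lemma~\ref{L:chain}(3), applied to $y=\ell\pm\sqrt x$, shows that $2^N\gamma_j\in\Z$ and $|x-\gamma_j|\le s_0^N\le(T/2)^N$ for $x\in I$ and $j<n$. The same holds for $j=n$, since $T_n^2\le s_0^N$. So Lemma~\ref{L:sieve} applies, with $b=T$ and with $n+1$ in place of $n$. It gives $a\in I$ such that
\begin{equation}\label{E:a}
a\equiv2\pmod 4,\qquad v_p(a-\gamma_j)\le1\quad\text{for all $j$ and all odd primes $p$}.
\end{equation}
Let $y_n$ be a root of $R-a$. Then (1) holds.

We first show that $A=\Z[X]/(R-a)$ is a product of rings of integers of number fields. It suffices to show that $A$ is regular, that is, that $R-a$ is not in the square of a maximal ideal $(p,\varphi)$ of $\Z[X]$ (compare Uchida \cite{Uch}). Suppose the contrary, with $\varphi$ monic and irreducible modulo $p$. Let $\xi$ be a root of $\varphi$ in an unramified extension of $\Q_p$. Then $R(\xi)\equiv a\pmod{p^2}$ and $R'(\xi)\equiv0\pmod p$. If $p=2$, the square $R(\xi)$ has valuation $1$, which is impossible. If $p$ is odd, one of the non-constant factors of
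\[
R'=2(P_{0,n}-\ell)\prod_{j<n}(2P_{0,j}-m_j)
\]
vanishes at $\xi$ modulo $p$. Hence $R(\xi)\equiv\gamma_j\pmod{p^2}$ for some $j\le n$, contradicting \eqref{E:a}.

Next, let $g\in\Z[X]$ have degree $k$, with $1\le k<N$, and assume that $|g|\le B$ at the roots of $R-a$. We claim that
\begin{equation}\label{E:degree}
2^k\le2B.
\end{equation}
As $\deg(g^2)<2N$, the mean $\frac1N\sum_{R(\xi)=w}g(\xi)^2$ is an affine function of $w$. It is non-negative on $[0,\ell^2]$ and at most $B^2$ at the point $a\in I$. So it is at most $4B^2$ on $[0,\ell^2]$. The inequality of arithmetic and geometric means gives
\[
\Bigl|\prod_{R(\xi)=w}g(\xi)\Bigr|\le(2B)^N\qquad(0\le w\le\ell^2).
\]
If $g_k$ is the leading coefficient of $g$, this product equals $\pm g_k^N\prod_{g(\rho)=0}(R(\rho)-w)$. It is a polynomial of degree $k$ in $w$, whose leading coefficient is a non-zero integer. By Chebyshev's inequality, its maximum modulus on $[0,\ell^2]$ is at least $(\ell^2/4)^k\ge2^{Nk}$. This proves \eqref{E:degree}.

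By \eqref{E:degree}, an idempotent of $A$ is represented by a polynomial of degree at most~$1$. This polynomial takes only the values $0$ and $1$ at $N\ge3$ distinct points, so it is constant. Hence $R-a$ is irreducible, and $\Z[y_n]$ is the ring of integers of $\Q(y_n)$.

Let $x\in E(T)$, say $P_{0,j}(x)=T_j$. By Lemma~\ref{L:chain}(2), the largest root $w_n$ of $P_{j,n}-(\ell+\sqrt a)$ tends to $T_j$. So a suitable root of $P_{0,j}-w_n$ tends to $x$. It is a conjugate of $y_n$, which proves (2).

Finally, an integer of $\Q(y_n)$ of house at most $B$ is of the form $g(y_n)$, where $g\in\Z[X]$ has degree bounded by \eqref{E:degree}. The set $E(T)$ is infinite, as its capacity is positive. By (2) and Lagrange interpolation, the coefficients of $g$ are bounded independently of $n$, for large $n$. So $(y_n)$ is rigid.
\end{proof}

\section{Some analysis}\label{S:analysis}

In this section we construct subsets of $[0,t]$ that no non-constant integral polynomial sends into a shorter interval $[0,t']$.

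\begin{definition}\label{D:minimal}
Let $E\subseteq[0,t]$. A \emph{compression} of $E$ is a non-constant $g\in\cO_F[X]$, where $F$ is a totally real number field, for which there is $t'<t$ such that $g^\sigma(E)\subseteq[0,t']$ for all embeddings $\sigma$ of $F$. The set $E$ is \emph{$t$-minimal} if it has no compression.

Let $d\ge2$. A real $t>4$ is \emph{$d$-admissible} if there are $T\ge20$ and a composition $f$ of non-constant monic polynomials of $\Z[X]$ of degree at most $d$, such that $f^{-1}([0,T])\subseteq[0,t]$ and $f^{-1}(E(T))$ is $t$-minimal.
\end{definition}

\begin{lemma}\label{L:linear}
Let $t>4$ and $t\in E\subseteq[0,t]$. If $\mu=\inf E$ satisfies $\mu\le\ceil t-t$, then $E$ has no compression of degree $1$.
\end{lemma}

\begin{proof}
Let $g=vX+u$ be a compression. Since $t-\mu>t-1>t/\sqrt2$, Lemma~\ref{L:small} gives $v=\pm1$. Then $\delta(u)\le t'-(t-\mu)<1$, so $u\in\Z$. If $v=1$, then $u\ge-\mu>-1$, and $g(t)\ge t$. If $v=-1$, then $u\ge\ceil t$, and $\sup_Eg\ge\ceil t-\mu\ge t$. Both are impossible.
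\end{proof}

\begin{lemma}\label{L:odd}
Let $t\in\cT$ and $k\ge1$.
\begin{enumerate}
\item If $k\ge3$ is odd, then $M_t(k)\ge t/2$.
\item If $t>\tau$, then $M_t(k)\ge s(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all $t$ at once. If $k=1$ or $k$ is even, then (2) follows from \eqref{E:even}, the induction hypothesis and Lemma~\ref{L:Phi}. For the other $k$, (1) implies (2). So let $k=2l+1\ge3$. Set
\[
m=\ceil t,\qquad T=\Phi(t),\qquad m'=\ceil T,\qquad\kappa=\kappa(m),
\]
\[
s=s(t)=\sqrt{T+\kappa},\qquad r=\sqrt{m'-T+\kappa}.
\]
As $T>\tau$, we have $s>2.3$. Also $r<1.12<s/2$, and $s^2-r^2=2s(T)$.

Let $g$ be monic of degree $k$, and let $M=\sup_{E(t)}|g|$. We can write
\[
\frac{g(X)-g(m-X)}2=\left(X-\frac m2\right)h(q_m(X)),
\]
where $h$ is monic of degree $l$. Hence
\begin{equation}\label{E:weight}
\sqrt{y+\kappa}\,|h(y)|\le M\qquad(y\in E(T)).
\end{equation}
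Assume that $r>0$. The convex function $(y+\kappa)^{-1/2}+(m'-y+\kappa)^{-1/2}$ is at most $1/r+1/s$ on $[m'-T,T]$. So the monic polynomial $\frac12(h(y)+(-1)^lh(m'-y))$ is bounded by $\frac M2(1/r+1/s)$ on $E(T)$. By the induction hypothesis,
\begin{equation}\label{E:harmonic}
M_t(k)\ge\frac{2rs}{r+s}\,M_T(l)\ge rs(s-r).
\end{equation}
This bound suffices when $r$ is not too small. In the remaining cases we mainly use the capacity.

\smallskip
\emph{Case 1: $T>6$ and $m'-T\ge0.4$.} Then $m\ge6$ and $r>0.632$. Note that $r(s-r)$ increases with $r$ and with $s$ in our range. If $m=6$, then $s>2.449$, so $r(s-r)>1.14$, whereas $t/(2s)=(3+s)/(2s)<1.12$. If $m=7$, then $r>0.8$ and $s>2.5$. If $m\ge8$, then $s>3$. In these two cases $r(s-r)>1.3$, whereas $t/(2s)<1+1/(2s)<1.2$. We conclude by \eqref{E:harmonic}.

\smallskip
\emph{Case 2: $T>6$ and $m'-T<0.4$.} We use Lemma~\ref{L:chi}. If $6.6<T\le7$, then $\Phi(T)>9.36$, so $\chi(T)^2\ge1.94$ and $\chi(T)^3>2.7>3T/8$. Otherwise $T>7.6$, and $\chi(T)^3\ge(T-1.6)^3/64>3T/8$. Moreover $t^2\le6T$: this is clear if $t\le6$, and follows from \eqref{E:basic} if $t>6$. Therefore, by Lemma~\ref{L:cap},
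\[
M_t(k)\ge2\chi(t)^3=2\chi(T)^{3/2}\ge2\sqrt{3T/8}\ge t/2.
\]

\smallskip
\emph{Case 3: $m=5$.} Then $r^2+s^2=6.5$, and $p=s-r$ lies in $[1,2]$. By concavity, $rs(s-r)=p(6.5-p^2)/2\ge5/2\ge t/2$.

\smallskip
\emph{Case 4: $m=6$ and $T\le5.5$.} Then $r^2+s^2=6$, and $p=s-r$ lies in $[1.4,1.64]$. Hence $rs(s-r)=p(6-p^2)/2>2.7$, whereas $t/2\le(3+\sqrt{5.5})/2<2.7$.

\smallskip
\emph{Case 5: $m=6$ and $5.5<T\le6$.} Here $s>2.345$ and $t/2<2.725$. Set $U=\Phi(T)\in(6.25,9]$.

Suppose that $k=3$. The smallest point of $E(\Phi(U))$ lies in $[0,1)$. Its smaller preimage $w\in E(U)$ satisfies $\ceil U/2-1.12<w\le\ceil U/2$, so $2.38<w\le4.5$. Then $3-\sqrt w\in E(T)$, and $\rho=\sqrt{3-\sqrt w}$ lies in $[0.93,1.21]$. As $h$ is monic of degree $1$, \eqref{E:weight} gives $s^2-\rho^2\le M(1/s+1/\rho)$. Thus $M\ge\rho s(s-\rho)>3$.

Suppose that $k\ge5$ and $T\le5.6$. If $l$ is odd, then $M_T(l)\ge T/2>2.75$. If $l$ is even, then $M_T(l)=M_U(l/2)\ge s(U)=U-3.5>2.75$. Since $r>0.632$, we have $2rs/(r+s)>0.995$, and \eqref{E:harmonic} gives $M_t(k)>2.73$.

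Suppose that $k\ge5$ and $T>5.6$. Then $U>6.76$, so $\chi(t)^4=\chi(U)\ge1.29$, and $M_t(k)\ge2\cdot1.29^{5/4}>2.74$.

\smallskip
As $T>t$, the inequality $T\le6$ forces $m\in\{5,6\}$. So all the cases are covered.
\end{proof}

\begin{theorem}\label{T:two}
For every $t\in\cT$, the set $E(t)$ is $t$-minimal, and $t$ is $2$-admissible.
\end{theorem}

\begin{proof}
The second assertion follows from the first: in the chain of $t$, choose $j$ with $T_j\ge20$, and take $f=P_{0,j}$.

Suppose that the first assertion fails. Choose $t\in\cT$ and a compression $g\in\cO_F[X]$ of $E(t)$, with $k=\deg g$ as small as possible. Let $t'<t$ be as in Definition~\ref{D:minimal}, and keep the notation $m,T,m',\kappa,r$ of the previous proof. Some conjugate of the leading coefficient of $g$ has absolute value at least $1$. So Lemmas \ref{L:cap}(1), \ref{L:linear} and \ref{L:odd}(1) show that $k$ is even. Write
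\[
g=g_1(q_m(X))+X\,h(q_m(X)),\qquad g_1,h\in\cO_F[X],\quad\deg g_1=k/2.
\]
We have $h\ne0$, since otherwise $g_1$ would be a compression of $E(T)\subseteq[0,T]$. Comparing $g^\sigma(x)$ with $g^\sigma(m-x)$ gives
\[
|(x-m/2)\,h^\sigma(q_m(x))|\le t'/2\qquad(x\in E(t))
\]
for every $\sigma$. By Lemma~\ref{L:odd}(1), $h$ is constant. Taking $x=t$, we see that its house is less than $t/(t-1)<\sqrt2$, so $h=\pm1$.

The values of $g^\sigma$ at the two preimages of $y\in E(T)$ are thus $g_1^\sigma(y)+hm/2\pm\sqrt{y+\kappa}$. Since $\sqrt{y+\kappa}\ge r$, the set $g_1^\sigma(E(T))$ lies in an interval of length $t'-2r$, for every $\sigma$. Lemmas \ref{L:cap}(1) and \ref{L:odd}(2) give
\[
t'-2r\ge2s(T)=T-(m'-T)\ge T-r.
\]
This contradicts $t'<t<T$.
\end{proof}

For the remaining values of $t$ we use one step of large degree. The next lemma adapts the rounding of Chebyshev polynomials due to R.~M.~Robinson \cite{RMR}. A compactness argument allows the endpoint $t$ to be irrational, and a correction term makes the polynomial small at $t$.

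\begin{lemma}\label{L:cheb}
Let $t>4$ and $\lambda=t/4$. For infinitely many $d$, there is a monic $f\in\Z[X]$ of degree $d$ such that, with $x_i=2\lambda(1+\cos(i\pi/d))$,
\[
|f(t)|\le\frac{\lambda^d}4,\qquad|f(x_i)-2(-1)^i\lambda^d|\le\frac{\lambda^d}4\quad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
Set $C_0=1$. For $j\ge1$, let $C_j$ be the monic polynomial of degree $j$ such that $C_j(2\lambda(1+\cos\theta))=2\lambda^j\cos j\theta$. Let $\psi\in X+\R[[X^{-1}]]$ be the solution of $X=2\lambda+\psi+\lambda^2/\psi$. Then $C_j=\psi^j+(\lambda^2/\psi)^j$ for $j\ge1$, so $C_j-\psi^j$ involves only negative powers of $X$.

Fix $k$ such that $\sum_{i>k}2\lambda^{-i}\le1/12$. Let $\mathcal G$ be the multiplicative group of the series in $1+X^{-1}\R[[X^{-1}]]$ taken modulo $X^{-k-1}$, and let $\Lambda$ be the discrete subgroup of those with integer coefficients. Each class of $\mathcal G/\Lambda$ has a representative with coefficients in $[0,1]$, so this group is compact. Hence its identity is a cluster point of the sequence of the powers of $\psi/X$. It follows that, for infinitely many $d\ge24(k+1)$, there are reals $b_1,\dots,b_k$ with $\sum2|b_i|\le1/12$ and
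\[
(\psi/X)^d\Bigl(1+\sum_{i=1}^kb_i\psi^{-i}\Bigr)\in\Lambda.
\]
Thus the coefficients of $X^d,\dots,X^{d-k}$ in $C_d+\sum b_iC_{d-i}$ are integers.

Let $H$ be the polynomial of degree $d-k-1$ such that
\[
H(2\lambda(1+\cos\theta))=\frac{2\lambda^d}d\sum_{j=0}^{d-k-1}\cos j\theta.
\]
For $1\le i\le d$, the sum $\sum_{j=0}^{d-1}\cos(ij\pi/d)$ is $0$ or $1$. So $|H(x_i)|$ and $|H(t)-2\lambda^d|$ are at most $2\lambda^d(k+1)/d\le\lambda^d/12$. Choose $b'_j\in[0,1)$, in decreasing order of $j$, so that
\[
f=C_d+\sum_{i=1}^kb_iC_{d-i}-H+\sum_{j=0}^{d-k-1}b'_jC_j
\]
has integer coefficients. Each of the two sums is bounded by $\lambda^d/12$ on $[0,t]$, and the result follows.
\end{proof}

\begin{theorem}\label{T:d}
Let $t>4$. There are $d\ge2$ and $\varepsilon>0$ such that every $u\in[t,t+\varepsilon]$ is $d$-admissible.
\end{theorem}

\begin{proof}
The integers larger than $4$ belong to $\cT$, so by Theorem~\ref{T:two} we only need to consider $u\notin\Z$. Set $\lambda=t/4$ and $c_d=((\lambda^d-2.6)/4)^{1/d}$, which tends to $\lambda$. Take $d$ and $f$ as in Lemma~\ref{L:cheb}, with $d$ so large that $\lambda^d\ge21$ and that the inequalities
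\begin{equation}\label{E:cd}
4c_d^2>u,\qquad u-4c_d<\floor t+1-u
\end{equation}
hold for $u=t$. Choose $\varepsilon$ such that, for all $u\in[t,t+\varepsilon]$, we have \eqref{E:cd}, $u<\floor t+1$ and $|f(u)|\le\lambda^d/2$.

Given such a $u\notin\Z$, choose $T\in(\lambda^d-1,\lambda^d]$ with $T-f(u)\in\Z$, and set $f_1=f+T-f(u)$. Let $y\in[0,T]$. Then $f_1-y$ differs from $f$ by a constant of absolute value at most $3\lambda^d/2$. So it has the sign $(-1)^i$ at $x_i$ for $1\le i\le d$, and it is non-negative at $u$. Hence its $d$ roots lie in $[0,u]$.

The set $E=f_1^{-1}(E(T))$ contains $u$, and $\capa(E)\ge c_d>1$ by Lemmas \ref{L:cap} and~\ref{L:chi}. For $k\ge2$ we have $2M_E(k)\ge4c_d^2>u$, so $E$ has no compression of degree $k$. Moreover $u-\inf E=2M_E(1)\ge4c_d$, so $\inf E<\ceil u-u$ by \eqref{E:cd}. By Lemma~\ref{L:linear}, $E$ is $u$-minimal.
\end{proof}

\section{Determination of the Julia Robinson Number}\label{S:JR}

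The following lemma plays the role of \cite[Lemma 3.1]{Ok}. The difference is the bound on the steps of the extension.

\begin{lemma}\label{L:step}
Let $t$ be $d$-admissible and $0<t'<t$. Let $F$ be a totally real number field, and let $Z$ be a finite set of algebraic numbers disjoint from $F$. There is a finite totally real $d$-tower $F'/F$ such that
\[
F'\cap Z=\emptyset,\qquad\cO_{F'}(t')=\cO_F(t'),\qquad\cO_{F'}(t)\ne\cO_F(t).
\]
\end{lemma}

\begin{proof}
Take $f$ and $T$ as in Definition~\ref{D:minimal}, and $(y_n)$ as in Theorem~\ref{T:rigid}. Let $\alpha_n$ be a root of $f-y_n$. We show that $F'=F(\alpha_n)$ is suitable for all large $n$.

It is a $d$-tower over $F$. The conjugates of $\alpha_n$ lie in $[0,t]$, so $F'$ is totally real. The degree of $\alpha_n$ tends to infinity, so $\alpha_n\in\cO_{F'}(t)\setminus F$ for large $n$. Lemma~\ref{L:lift}(1), applied to $F$ and to $F(Z)$, shows that $F'$ and $F(Z)$ are linearly disjoint over $F$ for large $n$. Hence $F'\cap Z=\emptyset$.

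Suppose that, for infinitely many $n$, there is $\beta_n\in\cO_{F(\alpha_n)}(t')\setminus F$. By Lemma~\ref{L:lift}(2), there is a single non-constant $g\in\cO_F[X]$ such that $\beta_n=g(\alpha_n)$ for infinitely many $n$. Let $x\in f^{-1}(E(T))$, and let $\sigma$ be an embedding of $F$. By Theorem~\ref{T:rigid}(2) and the continuity of roots, $x$ is the limit of a sequence $(\xi_n)$ such that $f(\xi_n)$ is a conjugate of $y_n$. By Lemma~\ref{L:lift}(1), $g^\sigma(\xi_n)$ is a conjugate of $\beta_n$ for infinitely many $n$. Hence $g^\sigma(x)\in[0,t']$. So $g$ is a compression of $f^{-1}(E(T))$, a contradiction.
\end{proof}

\begin{theorem}\label{T:main}
Let $t>4$ be a real number. There is an integer $d$ such that the following statements hold.
\begin{enumerate}
\item There are $2^{\aleph_0}$ non-isomorphic totally real $d$-towers $K$ such that $\JR(\cO_K)=t$ and $\cO_K$ has the JRP.
\item There are $2^{\aleph_0}$ non-isomorphic totally real $d$-towers $K$ such that $\JR(\cO_K)=t$ and $\cO_K$ does not have the JRP.
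\end{enumerate}
If $t>\tau$ or $\tau_0<t<5$, then one can take $d=2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:d}, there are $d$ and $\varepsilon>0$ such that all the points of $[t,t+\varepsilon]$ are $d$-admissible. By Theorem~\ref{T:two}, we can take $d=2$ when $t$ is an interior point of $\cT$. For $i\ge1$, set $(t'_i,t_i)=(t-1/i,t)$ in case (1), and $(t'_i,t_i)=(t,t+\varepsilon/i)$ in case (2).

Start with $F_0=\Q$. Lemma~\ref{L:step} gives successive finite totally real $d$-towers $F_i/F_{i-1}$ with
\[
\cO_{F_i}(t'_i)=\cO_{F_{i-1}}(t'_i),\qquad\cO_{F_i}(t_i)\ne\cO_{F_{i-1}}(t_i).
\]
Let $K=\bigcup F_i$. A number field has finitely many integers of bounded house. So $\cO_K(u)$ is finite if $u\le t'_i$ for all large $i$, and it is infinite if $u\ge t_i$ for all large $i$. Thus $\cO_K(u)$ is infinite exactly when $u\ge t$ in case (1), and exactly when $u>t$ in case (2).

To count the fields, we carry along a finite set $Z$ of forbidden numbers, initially empty, and we make two choices at each step. The first choice is a field $F_i$ avoiding $Z$. For the second, we add to $Z$ all the conjugates of a primitive element of that field, and we apply Lemma~\ref{L:step} to $F_{i-1}$ again. These conjugates are outside $F_{i-1}$, as their degree is too large. Distinct sequences of choices give non-isomorphic fields $K$.
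\end{proof}

\begin{remark}
The same proof allows $d=2$ in (1) for $t=5$, and in (2) for $t=\tau_0$ and $t=\tau$. The constant $\tau$ is a real obstruction to our quadratic construction. Indeed, let $5<t<\tau$. If the conjugates of an irrational $\alpha\in\cO_K(t)$ are symmetric about $3$, then $(\alpha-3)^2\in\cO_K((t-3)^2)$, and $(t-3)^2<t$. So infinitely many such $\alpha$ force $\JR(\cO_K)<t$.
\end{remark}

\section{Galois examples}\label{S:galois}

In this section we fix $t\ge66$. For $u\in[t,t+1]$, consider the chain with $T_0=u$ and $m_0=\ceil u$, in which $m_j$ is the least odd integer $\ge3T_j/2$ for every $j\ge1$. We have $s_0>32.5$ and $T_1>t(t-2)/4\ge1056$. For $j\ge1$ we have $s_j>T_j/4-1$, from which we obtain by induction
\begin{equation}\label{E:growth}
\frac{T_{j+1}-5}{16}\ge\Bigl(\frac{T_j-5}{16}\Bigr)^2,\qquad\sqrt{2T_{j+1}}>\frac{T_j}4\ge\frac{T_1}4>4t.
\end{equation}

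Set $b=2s_0$ and $c=\sqrt{(T_1-5)/16}$. Since $T_1\ge s_0^2-1/4$ and $s_0>32.5$, we have $b<c^2$. Let $n\ge3$ be large, and set $\gamma_j=P_{j,n}(m_j/2)$ for $0\le j<n$. These numbers are distinct, because $v_2(\gamma_j)=-2^{n-j}$ if $m_j$ is odd, while $\gamma_0\in\Z$ if $m_0$ is even. Each $4\gamma_j+1$ is a square in $\Z[1/2]$. By \eqref{E:growth} and Lemma~\ref{L:chain}(3), Lemma~\ref{L:sieve} applies to the $\gamma_j$ and to $I=[T_n/2,3T_n/4]$. Let $a$ be an integer given by that lemma, chosen so that $a-\gamma_0$ is odd if $m_0$ is even.

\begin{notation}
The \emph{tree} associated with $(u,n,a)$ has the roots of $P_{j,n}-a$ as its vertices of level $j$, for $0\le j\le n$. The parent of a vertex $x$ of level $j<n$ is $q_{m_j}(x)$. The conjugates of a vertex are vertices of the same level. By Lemma~\ref{L:chain}(1), the vertices of level $j\ge1$ lie in $[T_j/2,T_j]$.

Let $y$ be a vertex of level $j\ge1$. If $m_{j-1}$ is odd, set $D_y=4y+1$; the children of $y$ are $(m_{j-1}\pm\sqrt{D_y})/2$. Otherwise $j=1$, and we set $D_y=y$; the children of $y$ are $m_0/2\pm\sqrt{D_y}$.
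\end{notation}

The product of the $D_y$ over the level $j+1$ is an odd integer, equal to $a-\gamma_j$ up to sign and a power of $2$. So the product $\Delta$ of all the $D_y$ is an odd square-free integer, with no prime factor $\le n$.

Let $(u_i)_{i\ge1}$ be a sequence in $[t,t+1]$. For each $i$ we choose a tree as above, with $u=u_i$ and with a depth $n_i$ so large that the integers $\Delta_i$ are pairwise coprime. Let $K$ be the field generated by all the vertices of all these trees, and let $L$ be the subfield generated by the vertices of positive level. Then $K$ is totally real and Galois over $\Q$, with a pro-$2$ group.

\begin{lemma}\label{L:ramification}
Let $S$ be a finite non-empty set of vertices of positive level. Let $L'$ be a field containing $S$, generated by vertices none of which is a strict descendant of an element of $S$. Set $\rho=\prod_{y\in S}\sqrt{D_y}$. Then $\rho\notin L'$. Moreover, if $\lambda\in L'$ and $\lambda\rho$ is an algebraic integer, then so is $\lambda$.
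\end{lemma}

\begin{proof}
Let $v$ extend $v_p$ to $\overline\Q$. The sum of all the $v(D_y)$ is at most $1$. Suppose that it is not zero, so that $p$ is odd, and choose $y$ of maximal level with $v(D_y)>0$. The field $\Q(y)$ is obtained by adjoining square roots of $v$-units, so it is unramified at $v$. Hence $v(D_y)=1$, and all the other $D_z$ are $v$-units. If $y\in S$, it follows in the same way that $L'$ is unramified at $v$.

Thus, for each $v$, either $v(\rho)=0$, or $v(\rho)=1/2$ and $v$ takes integer values on $L'^{\,*}$. This proves the second assertion. The second case does occur, since all the conjugates of $D_y$ exceed $1$. This proves the first assertion.
\end{proof}

In particular, the vertices of a given level in a given tree are all conjugate.

\begin{lemma}\label{L:deep}
Every irrational $\beta\in\cO_L$ satisfies $\delta(\beta)>4t$.
\end{lemma}

\begin{proof}
We obtain $L$ by adjoining successively the $\sqrt{D_y}$, for $y$ of level at least $2$, treating parents before their children. Consider the step $L'(\sqrt{D_y})/L'$ at which $\beta$ appears, and let $\beta'$ be the conjugate of $\beta$ over $L'$. By Lemma~\ref{L:ramification}, $\beta-\beta'=\lambda\sqrt{D_y}$ for a non-zero algebraic integer $\lambda$. Take an embedding at which $|\lambda|\ge1$. If $j$ is the level of $y$, we get $\delta(\beta)\ge\sqrt{2T_j}>4t$, by \eqref{E:growth}.
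\end{proof}

\begin{lemma}\label{L:list}
Let $\beta\in\cO_K$ be irrational, with $\delta(\beta)\le t+1$. Then $\beta$ is the sum of a vertex of level $0$ and a rational integer.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of level $1$. Its conjugates exceed $t(t-2)/8>(t+1)^2/9$. So, under every embedding,
\begin{equation}\label{E:Dy}
|\sqrt{D_y}|>\frac{t+1}3,\qquad\text{and}\qquad|\sqrt{D_y}|>\frac{2(t+1)}3\quad\text{if }D_y=4y+1.
\end{equation}
By Lemma~\ref{L:ramification} and Kummer theory, there is an automorphism $\sigma_y$ of $K/L$ that changes the sign of $\sqrt{D_y}$ and fixes the square roots attached to the other vertices of level $1$.

Write $\beta=\sum_S\beta_S$, where $S$ runs over finite sets of vertices of level $1$ and $\beta_S\in L\prod_{y\in S}\sqrt{D_y}$. Let $S\ne\emptyset$ be maximal with $\beta_S\ne0$. Then
\[
\prod_{y\in S}(1-\sigma_y)\,\beta=2^{|S|}\beta_S=\lambda\prod_{y\in S}\sqrt{D_y},
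\]
where $\lambda\in\cO_L\setminus\{0\}$ by Lemma~\ref{L:ramification}. The left-hand side has house at most $2^{|S|-1}(t+1)$. By \eqref{E:Dy} we get $((t+1)/6)^{|S|-1}<3$, so $|S|=1$. Therefore
\[
\beta=\frac12\Bigl(w+\sum_y\lambda_y\sqrt{D_y}\Bigr),\qquad w,\lambda_y\in\cO_L.
\]
Applying the $\sigma_y$, we see that $\delta(w)\le2(t+1)$, and that $\sum|\lambda_y\sqrt{D_y}|\le t+1$ under every embedding. In particular each $\lambda_y$ has house less than $3$. By Lemma~\ref{L:deep}, $w$ and the $\lambda_y$ belong to $\Z$. By \eqref{E:Dy}, either $\beta$ has the announced form, or it is one of
\[
\frac{w\pm\sqrt y}2,\qquad\frac{w\pm\sqrt y\pm\sqrt{y'}}2,
\]
where $y\ne y'$ are vertices of level $1$ with $D_y=y$ and $D_{y'}=y'$.

It remains to exclude these two forms. Let $z$ be the parent of $y$, and let $y^*$ and $z^*$ be the siblings of $y$ and $z$. Since the $\Delta_i$ are odd, neither $y-y^*$ nor $z-z^*$ is divisible by $2$ in the ring of algebraic integers.

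The first form gives $y\equiv w^2\pmod4$. Hence $y\equiv y^*\pmod 4$, which is impossible. The second form gives $y+y'\equiv w^2\pmod2$. If $y'\ne y^*$, Lemma~\ref{L:ramification} shows that $y$ and $y^*$ are conjugate over $\Q(z,y')$. Hence $y\equiv y^*\pmod2$, which is impossible. If $y'=y^*$, the product of the four conjugates of $\beta$ over $L$ is
\[
\frac{w^4-2w^2(y+y^*)+(y-y^*)^2}{16}=\frac{w^4-2w^2m_1+4z+1}{16}.
\]
As this is an algebraic integer, we get $z\equiv z^*\pmod4$, which is impossible.
\end{proof}

\begin{theorem}\label{T:galois}
Let $t\ge66$ be a real number. Then, in both statements of Theorem~\textup{\ref{T:main}}, the fields can be taken Galois over $\Q$, with a pro-$2$ Galois group.
\end{theorem}

\begin{proof}
Let $x_i$ be the largest vertex of level $0$ in the $i$th tree. Since $a<T_n$ in each tree, we have $x_i<u_i$. By Lemma~\ref{L:chain}(2), we can make $x_i$ as close to $u_i$ as we wish by taking $n_i$ large. We require that $x_i>\ceil{u_i}-1$. Then the smallest conjugate $\ceil{u_i}-x_i$ of $x_i$ lies in $(0,1)$. By Lemma~\ref{L:list}, for $u\le t+1$, the irrational elements of $\cO_K(u)$ are exactly the conjugates of the numbers $x_i+k$, where $k\ge0$ is an integer and $x_i+k<u$.

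Take $u_i=t$ and $x_i>t-1/i$. Then $\cO_K(t)$ is infinite, and $\cO_K(u)$ is finite for $u<t$. So $\JR(\cO_K)=t$, and $\cO_K$ has the JRP.

Take instead $u_i=t+1/i$ and $x_i>t$. Then $\cO_K(t)\subseteq\Z$, and $\cO_K(u)$ is infinite for $u>t$. So $\JR(\cO_K)=t$, and $\cO_K$ does not have the JRP.

In both cases we may keep only the trees whose index lies in a given infinite set. The $x_i$ have distinct degrees $2^{n_i}$ if the depths are chosen increasing, so Lemma~\ref{L:list} shows that distinct sets give distinct fields. Being Galois, these $2^{\aleph_0}$ fields are pairwise non-isomorphic.
\end{proof}

\end{document}
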